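# Sullivan's theorem on conformal measures for transcendental functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every rational map of degree at least two has a conformal measure on its Julia set, and the least exponent of such a measure is the hyperbolic dimension. We show that an arbitrary transcendental meromorphic function has a locally finite $t$-conformal measure if and only if $t$ is at least its hyperbolic dimension. For entire functions of finite order, and for the Eremenko–Lyubich class, there are conformal probability measures for all these exponents. On the other hand, we construct an entire function with no conformal probability measure of any exponent.

## 1. Introduction

Let $f:\mathbb C\to\hat{\mathbb C}$ be a transcendental meromorphic function, possibly entire. Its Julia set $J$ is taken to contain $\infty$. Let $E$ be the set of *exceptional points*, those with finite backward orbit, and put $X=J\setminus E$. Write
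$$|Df(z)|=|f'(z)|\frac{1+|z|^2}{1+|f(z)|^2}$$
for the spherical derivative. The *hyperbolic dimension* $h$ is the supremum of the Hausdorff dimensions of the compact forward invariant subsets of $\mathbb C$ on which $f$ is expanding. One has $0<h\le2$.

For $t>0$ consider Sullivan's equation, for Borel sets $A$ on which $f$ is injective:
$$m(f(A))=\int_A|Df|^t\,dm. \tag{1}$$

* A *classical $t$-conformal measure* is a probability measure on $J\cap\mathbb C$ satisfying (1) for $A\subset J\cap\mathbb C$.
* A *$t$-conformal Radon measure* is a nonzero measure on $X$, finite on compact subsets of $X$, satisfying (1) for $A\subset X\cap\mathbb C$.

### The problem and previous results

For rational maps, existence is due to Sullivan [Su]. That the least exponent is $h$ is due to Denker–Urbański [DU] and Przytycki [P1].

Rempe [Re] asked which parts of this theory hold for arbitrary transcendental functions. He proved, without conformal measures, that $h$ is the dimension of the radial Julia set. The existence of an $h$-conformal measure is recorded as an open question in [BKZ2, §1]. The survey [MU2] states that the existence of conformal measures "is not known in full generality".

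The best previous results known to me are these.

* Mayer and Urbański [MU1, MU2] construct conformal measures under hyperbolicity and growth assumptions. Kotus and Urbański [KU] treat elliptic functions.
* Barański, Karpińska and Zdunik [BKZ2, Theorem C] construct a classical $t$-conformal measure under three assumptions. First, $f$ has a logarithmic tract over $\infty$. Second, its singular set is finite, or it is bounded and $f$ is tame and non-exceptional in their sense. Third, the pressure $P(f,t)$ vanishes.
* Thomsen [Th2] constructs locally finite conformal measures for local homeomorphisms, and applies this to hyperbolic exponential maps.
* Mayer and Zdunik [MZ] give a hyperbolic entire function with no conformal measure *carried by the radial Julia set*.

### New results

We use the following notion from Thomsen's work on KMS states [Th1]. A *local transfer* is a conformal isomorphism $\eta:U\to V$ between open subsets of $\hat{\mathbb C}\setminus E$ such that $f^k=f^l\circ\eta$ on $U$ for some $k,l\ge0$, both sides being defined. A measure on $X$ is *$t$-transfer-conformal* if $m(\eta(A))=\int_A|D\eta|^t\,dm$ for all local transfers and all Borel sets $A\subset U$.

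**Theorem A.** *For every transcendental meromorphic $f$ and every $t>0$, the following are equivalent.*

1. *$t\ge h$.*
2. *There is a $t$-conformal Radon measure.*
3. *There is a $t$-transfer-conformal Radon measure with support $X$.*

*For $t\ge h$, a single measure satisfies both 2 and 3.*

If $J\cap E=\emptyset$, then $X$ is compact and the measure is finite. It may have atoms, including one at $\infty$ when $f$ has poles.

A *logarithmic tract over $\infty$* is a component of $\{R<|f|<\infty\}$ on which $f$ is a universal covering of $\{R<|w|<\infty\}$. Every transcendental entire function with bounded singular set (the Eremenko–Lyubich class) has one.

**Theorem B.** *Suppose that $f$ is entire of finite order, or that $f$ has a logarithmic tract over $\infty$.*

(a) *If $J$ contains no finite exceptional point, then a classical $t$-conformal measure exists if and only if $t\ge h$.*

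(b) *If $f$ is entire with a finite exceptional point $a\in J$, the same holds unless $a$ is an indifferent fixed point or an omitted critical point. In those two cases $\delta_a$ is $t$-conformal for every $t>0$.*

**Theorem C.** *Let $\sigma(z)|dz|$ be any continuous conformal metric on $\mathbb C$, for instance the spherical one. There is a transcendental entire function whose Julia set in $\mathbb C$ carries no nonzero finite measure that is $t$-conformal with respect to $\sigma$, for any $t>0$.*

Thus the locally finite form of Sullivan's theorem always holds. The classical form holds for entire functions of finite order and fails for entire functions in general. Two consequences follow.

*Mauldin's question.* Mauldin asked whether a classical $t$-conformal measure exists exactly when $P(f,t)=0$; see [BKZ2]. For hyperbolic entire functions the correct criterion is $P(f,t)\le0$. Necessity is [BKZ2, Theorem A]. Sufficiency follows from Theorem B, since $h=\inf\{t:P(f,t)\le0\}$ by [BKZ1].

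*KMS states.* Let $f$ be entire with no finite exceptional point in $J$. By [Th1], the measures associated with the $\beta$-KMS states of Thomsen's conformal action, for the spherical metric, are the $\beta$-transfer-conformal probability measures. For $f$ as in Theorem B and $\beta>0$, our proofs therefore show that a $\beta$-KMS state with fully supported measure exists exactly when $\beta\ge h$. The function of Theorem C has no $\beta$-KMS state for any $\beta>0$.

### Method

We put weighted atoms on a summable orbit and, as in [Th1], work with conformality under local transfers and recover (1) by excluding atoms at critical values. Full orbits need not be summable here, so we truncate them. We then send the base point to infinity, as in Martin boundary constructions and in [Th2].

The summability proof adapts safe points [PRS] and shrinking neighbourhoods [P2] to maps that are not branched coverings. For Theorem C we make local transfers carry enlarged copies of the Julia set onto it.

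## 2. Preliminaries and the lower bound

For a disc $\Delta$, let $\lambda\Delta$ be the concentric disc with $\lambda$ times the radius. We use three standard facts; see [Be] for the first and [Re, §2] for the others.

**(F1)** $J$ is perfect and completely invariant, $\#E\le2$, and $f^{-1}(E)\subset E$. The backward orbit of each point of $X$ is dense in $J$.

**(F2)** There are a disc $\Delta$ centred in $J$ with $\overline{2\Delta}\subset\mathbb C\setminus E$, and two univalent branches $\varphi_1,\varphi_2$ of some $f^{-p}$ on $2\Delta$ whose images have disjoint closures contained in $\Delta$. This follows from the five islands theorem. The limit set $\Lambda\subset J$ of $\varphi_1,\varphi_2$ has positive dimension. We fix these data.

**(F3)** If $t\ge h$ and $g_1,\dots,g_N:2\Delta\to\Delta$ are distinct univalent branches of one $f^{-n}$, then $\sum_i\inf_\Delta|g_i'|^t\le1$. Otherwise their limit set would generate an expanding set of dimension greater than $t$.

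**Lemma 1.** *In Theorem A, each of 2 and 3 implies 1. A measure as in 2 has support $X$.*

*Proof.* Under (1), $f$ maps null sets to null sets. By (F1), the forward images of any nonempty relatively open subset of $X$ cover $X$. So a measure as in 2 has support $X$. In both cases we have $m(f^n(A))=\int_A|Df^n|^t\,dm$ whenever $A\subset X$ lies in an open set on which $f^n$ is univalent.

Let $H$ be a compact invariant expanding set; then $H\subset J$. By expansion and the Koebe theorem there are $\delta,c>0$ with the following property. For $z\in H$ and small $r>0$, some univalent branch $g$ of some $f^{-n}$ maps $D(f^n(z),\delta)$ into $D(z,r)$ with $|Dg|\ge cr$.

Cover $H$ by finitely many discs of radius $\delta/2$ centred in $H$. Each contains three disjoint open sets of positive measure. Hence there is $\kappa>0$ such that $m(D(y,\delta)\setminus F)\ge\kappa$ for all $y\in H$ and all sets $F$ with $\#F\le2$. Taking $F=g^{-1}(E)$ gives $m(D(z,r))\ge\kappa(cr)^t$.

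A compact set $H'\subset H\setminus E$ has a neighbourhood of finite measure. So any family of disjoint discs of radius $r$ centred in $H'$ has $O(r^{-t})$ members, and $\dim H'\le t$. Hence $\dim H\le t$. ∎

## 3. Truncated trees of preimages

For a critical point $c$ and $\varepsilon>0$, the set of points lying in infinitely many of the discs $D(f^n(c),e^{-\varepsilon n})$ has Hausdorff dimension zero. Here and below we omit terms for which $f^n(c)$ is infinite or undefined. There are countably many critical points, so we can fix $x\in\Lambda$ such that
$$\inf_{n\ge1}e^{\varepsilon n}|x-f^n(c)|>0\quad\text{for every critical point $c$ and every }\varepsilon>0. \tag{2}$$

For a compact set $K\subset\mathbb C\setminus E$ containing $x$, put
$$T_n(K)=\{y: f^n(y)=x,\ f^i(y)\in K\text{ for }0\le i<n\}.$$
This is a finite subset of $J$. For $y\in T_n(K)$, let $g_y$ be the germ of $f^{-n}$ taking $x$ to $y$. It exists by (2).

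**Lemma 2.** *For all $\varepsilon,\delta>0$ there is $r>0$ such that, for every $n\ge0$ and $y\in T_n(K)$, the germ $g_y$ extends univalently to $D_n=D(x,re^{-\varepsilon n})$ and $g_y(D_n)\subset D(y,\delta)$.*

*Proof.* Decreasing $\delta$, we may assume that $\delta<1$ and that, whenever $z,f(z)\in K$, the component of $f^{-1}(D(f(z),\delta))$ containing $z$ lies in $D(z,1)$. Indeed, if no $\delta$ had this property, compactness would give a point $z$ such that $f$ takes the value $f(z)$ on every circle about $z$ of radius less than one.

Let $K_1$ be the closed $1$-neighbourhood of $K$, and let $\mathcal C$ be the finite set of critical points in $K_1$. Put $\gamma=\delta(1-e^{-\varepsilon})^2$. There is $L$ with the following property:

$(*)$ for no $z\in J\cap K$ are $f,\dots,f^L$ all defined on $D(z,\gamma/4)$ with values in $K_1$.

Otherwise a limit point of such points $z$, as $L\to\infty$, would lie in $J$ and have a neighbourhood on which the iterates are uniformly bounded.

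Write $r_n=re^{-\varepsilon n}$. By (2) we can choose $r<\delta$ so small that:

* $D_{n-1}\cap f^n(\mathcal C)=\emptyset$ for all $n\ge1$;
* $r|g_y'(x)|\le\gamma$ for all $y\in T_n(K)$ with $n\le L$.

We argue by induction on $n$, the case $n=0$ being clear. Let $n\ge1$ and $y\in T_n(K)$. The domain $V=g_{f(y)}(D_{n-1})$ is simply connected, lies in $D(f(y),\delta)$, and misses $f(\mathcal C)$. The component of $f^{-1}(V)$ containing $y$ lies in $D(y,1)$, so it maps properly onto $V$ without critical points. Hence $g_y$ extends univalently to $D_{n-1}$.

We claim that $r_n|g_y'(x)|\le\gamma$. For $n\le L$ this holds by the choice of $r$. If $n>L$ and the claim fails, the Koebe one-quarter theorem gives $g_y(D_n)\supset D(y,\gamma/4)$. But by induction,
$$f^i(g_y(D_n))\subset g_{f^i(y)}(D_{n-i})\subset K_1\qquad(1\le i\le n),$$
contradicting $(*)$.

The Koebe growth theorem on $D_{n-1}$ now gives $|g_y(z)-y|<\gamma(1-e^{-\varepsilon})^{-2}=\delta$ for $z\in D_n$. ∎

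**Lemma 3.** *If $t\ge h$, then for every $K$ as above,*
$$\limsup_{n\to\infty}\frac1n\log\sum_{y\in T_n(K)}|Df^n(y)|^{-t}\le0 .$$

*Proof.* Since $K$ is bounded, we may use Euclidean derivatives. We first estimate
$$Z_n(K)=\sum_{y\in T_n(K)\cap\frac12\Delta}|g_y'(x)|^t .$$
Apply Lemma 2 with $\delta$ equal to half the radius of $\Delta$.

There are $C_0>0$ and $b,\theta\in(0,1)$ such that every composition $\psi$ of $\ell$ of the maps $\varphi_1,\varphi_2$ satisfies $\operatorname{diam}\psi(2\Delta)\le C_0\theta^\ell$ and $\inf_\Delta|\psi'|\ge b^\ell$. Since $x\in\Lambda$, one such composition, of length
$$\ell=\frac{\varepsilon n}{\log(1/\theta)}+O(1),$$
maps $2\Delta$ into $\frac12D_n$.

For $y\in T_n(K)\cap\frac12\Delta$, the maps $g_y\circ\psi:2\Delta\to\Delta$ are distinct inverse branches of one iterate. By the Koebe distortion theorem, $|g_y'|\ge|g_y'(x)|/7$ on $\frac12D_n$. So (F3) gives $Z_n(K)\le7^tb^{-\ell t}$. Since $\varepsilon$ is arbitrary, $\limsup\frac1n\log Z_n(K)\le0$ for every $K$.

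By (F1) and compactness, $J\cap K$ is covered by finitely many sets $f^k(A)\subset\mathbb C$, where $A\subset\frac12\Delta$ is a closed disc and $k\le N$. Let $K'$ be the union of $K$ and all the sets $f^i(A)$, $0\le i\le k$. It is a compact subset of $\mathbb C\setminus E$.

Each $y\in T_n(K)$ equals $f^k(y')$ for some $k\le N$ and $y'\in T_{n+k}(K')\cap\frac12\Delta$, with $|(f^k)'(y')|$ bounded by a constant $C$. Therefore
$$\sum_{y\in T_n(K)}|g_y'(x)|^t\le C^t\sum_{k=0}^NZ_{n+k}(K'),$$
and the lemma follows. ∎

## 4. Proof of Theorem A

Let $t\ge h$. By Lemma 1 it remains to construct a nonzero Radon measure that satisfies (1) and is transfer-conformal.

**Atomic approximations.** By (F1), choose iterated preimages $x_j\in X\cap\mathbb C$ of $x$ with $x_j\to\infty$. Put
$$K_j=\{z:|z|\le R_j,\ \operatorname{dist}(z,E\cap\mathbb C)\ge1/R_j\}.$$
Here $R_j\to\infty$ is so large that $K_j$ contains an orbit segment starting in $\Delta$ and ending at $x_j$. Define $T_{j,n}$ like $T_n(K_j)$, but with $x_j$ in place of $x$, and set
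$$\mu_j=\sum_{n\ge0}e^{-n/j}\sum_{y\in T_{j,n}}|Df^n(y)|^{-t}\delta_y .$$

This measure is finite, by Lemma 3 applied to the union of $K_j$ and the orbit segment from $x_j$ to $x$. It is carried by $J\cap K_j$, and $\mu_j(\Delta)>0$. Put $m_j=\mu_j/\mu_j(\Delta)$.

For $y\in K_j$ we have $y\in T_{j,n+1}$ if and only if $f(y)\in T_{j,n}$. Hence
$$m_j(\{f(y)\})\le e^{1/j}|Df(y)|^t\,m_j(\{y\})\qquad(y\in K_j), \tag{3}$$
with equality if $y\ne x_j$. At critical points both sides vanish, by (2). Consequently, if $A\subset\mathbb C\setminus E$ is compact and $f^n$ is defined on $A$, then for large $j$
$$m_j(f^n(A))\le e^{n/j}\int_A|Df^n|^t\,dm_j . \tag{4}$$

**The limit.** Every point of $X$ has a neighbourhood of the form $f^n(A)$ with $A\subset\Delta$ compact. By (4), the $m_j$ are uniformly bounded on each compact subset of $\hat{\mathbb C}\setminus E$. Passing to a subsequence, they converge vaguely to a Radon measure $m$ on $X$, and $m(\overline\Delta)\ge1$.

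**Transfer-conformality.** Let $\eta:U\to V$ be a local transfer with $f^k=f^l\circ\eta$, and let $A\subset U$ be compact. For large $j$, the sets $f^i(A)$ with $i<k$ and $f^i(\eta(A))$ with $i<l$ lie in $K_j\setminus\{x_j\}$. For $y\in A$, apply the equality case of (3) along both orbits. This gives
$$e^{k/j}|Df^k(y)|^t\,m_j(\{y\})=e^{l/j}|Df^l(\eta(y))|^t\,m_j(\{\eta(y)\}).$$
If $|Df^k(y)|\neq0$, the chain rule yields
$$m_j(\{\eta(y)\})=e^{(k-l)/j}|D\eta(y)|^t\,m_j(\{y\}).$$
If $|Df^k(y)|=0$, then both $y$ and $\eta(y)$ reach a critical point before they can reach $x_j$. By (2) neither is an atom of $m_j$, so the same identity holds.

Thus for $\phi\in C_c(V)$ and large $j$,
$$\int\phi\,dm_j=e^{(k-l)/j}\int(\phi\circ\eta)\,|D\eta|^t\,dm_j .$$
Letting $j\to\infty$ shows that $m$ is transfer-conformal.

**Critical values.** Let $c\in X\cap\mathbb C$ be a critical point and let $A$ be a small closed disc about $c$. Since $f(A)$ is a neighbourhood of $f(c)$, (4) gives
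$$m(\{f(c)\})\le\liminf_j m_j(f(A))\le C\max_A|Df|^t,$$
where $C$ stays bounded as $A$ shrinks. Hence $m(\{f(c)\})=0$, and (1) holds for subsets of the countable critical set.

Near every other point of $X\cap\mathbb C$, the map $f$ is itself a local transfer. So (1) follows by countable additivity. ∎

## 5. Proof of Theorem B

**Proposition 4.** *Under the hypotheses of Theorem B, every $w\in\mathbb C$ of large modulus has a preimage $z_w$ with $|z_w|\le|w|$, such that $z_w\to\infty$ and $|Df(z_w)|\to0$ as $w\to\infty$.*

*Proof for a logarithmic tract* (compare [BKZ2]). There is a univalent map $\varphi$ from the right half-plane onto the tract with $f(\varphi(\zeta))=Re^\zeta$. We have $\varphi(\zeta)\to\infty$ as $\operatorname{Re}\zeta\to\infty$, since the tract is simply connected and so contains no punctured neighbourhood of a pole.

Write $w=Re^\zeta$ with $|\operatorname{Im}\zeta|\le\pi$, and put $z_w=\varphi(\zeta)$. The Koebe theorems give $|z_w|\le C|\zeta|^2$ and $|\varphi'(\zeta)|\ge|\zeta|^{-3}/C$. Hence $|Df(z_w)|=O((\log|w|)^7/|w|)$. ∎

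*Proof for an entire function of finite order.* Let $M(r)$ be the maximum modulus, and choose $\rho\ge1$ with $\log M(r)\le r^\rho$ for large $r$. All limits below are taken as $w\to\infty$, and constants $C$ are independent of $w$.

*Step 1: a Wiman–Valiron disc on which $|f|=|w|^{1-o(1)}$.* The function $B(s)=\log M(e^s)$ is increasing and convex, and $B(s)/s\to\infty$ as $s\to\infty$. For large $u$, put $s(u)=B^{-1}(u)$ and $\nu(u)=B'_+(s(u))$. Then $\nu$ is nondecreasing and unbounded, and $s(u)=o(u)$. Since $\nu(u)\le B(s(u)+1)\le e^{\rho(s(u)+1)}$, we also have $\log\nu(u)=o(u)$.

Let $\ell=\log|w|$. Choose $A=A(w)\to\infty$ with $A^2\log\nu(\ell)=o(\ell)$, and let $N=\lceil A\log\nu(\ell)\rceil$. Divide $[\ell-2AN,\ell]$ into $N$ intervals of length $2A$. On one of them, say $[u-A,u+A]$, the function $\log\nu$ increases by at most $1/A$. Put
$$r=e^{s(u)},\qquad \nu=\nu(u),\qquad b=|w|/M(r).$$
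All three numbers tend to infinity and are of size $|w|^{o(1)}$. Moreover $B(\log r+y/\nu)=u+y+o(1)$, locally uniformly in $y\in\mathbb R$.

Set $F=bf/w$. Choose $\xi$ with $|\xi|=r$ and $|f(\xi)|=M(r)$, and write $F(\xi)=e^{i\vartheta}$ with $|\vartheta|\le\pi$. The function $\tau\mapsto e^{-\tau-i\vartheta}F(\xi e^{\tau/\nu})$ equals $1$ at $0$ and has modulus at most $1+o(1)$ on compact sets. By Montel's theorem and the maximum principle, it tends to $1$. Thus, with $z(\tau)=\xi e^{(\tau-i\vartheta)/\nu}$,
$$F(z(\tau))\to e^\tau\quad\text{locally uniformly}. \tag{5}$$
On any fixed bounded set, $z(\tau)$ is injective for large $w$.

*Step 2: many distinct components.* Put
$$g=\frac{b-F}{b-1}=\frac b{b-1}\Big(1-\frac fw\Big).$$
Its zeros are the preimages of $w$, and $g(0)\to1$. Let $R_*=|w|^{1/(8\rho)}$. Jensen's formula and the minimum modulus theorem [Le, Ch. I, Theorem 11] give $R\in[R_*,2R_*]$ such that $g$ has at most $CR^\rho$ zeros in $D(0,R)$ and
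$$\log|g|\ge-CR^\rho\quad\text{on }|z|=R.$$

Let $\Omega=\{z\in D(0,R):|g(z)|<1\}$. Its components are simply connected by the maximum principle, and $\operatorname{Re}F>1$ on $\Omega$.

Fix an integer $k>2\rho$. For $1\le j\le k$, put $\tau_j=1+2\pi ij$ and $z_j=z(\tau_j)$. On $|\tau-\tau_j|\le1/10$ we have $\operatorname{Re}e^\tau>2.4$, so (5) gives $|b-F(z(\tau))|\le b-2$. Thus $z_j$ lies in a component $U_j$ of $\Omega$, and
$$-\log|g(z_j)|\ge\frac1b,\qquad \operatorname{dist}(z_j,\partial U_j)\ge\frac r{40\nu}. \tag{6}$$

We claim that the $U_j$ are distinct. Suppose that $U_{j'}=U_j$ with $j'<j$. Close up the arc $z([\tau_{j'},\tau_j])$ by a path in $U_j$. This gives a closed curve $\Gamma$ on which $\operatorname{Re}F>-3$.

Consider the image under $z(\cdot)$ of the polygonal path with vertices
$$2+(2j-1)\pi i,\quad-1+(2j-1)\pi i,\quad-1+(2j+1)\pi i,\quad2+(2j+1)\pi i.$$
By (5), $\operatorname{Re}F<1$ on this image, so it misses $\Omega$. It therefore crosses $\Gamma$ exactly once, transversally, and $\Gamma$ has different winding numbers about its two endpoints. But $F=-e^2+o(1)$ at both endpoints. By the minimum principle for $\operatorname{Re}F$, both lie in the unbounded component of $\mathbb C\setminus\Gamma$. This is a contradiction.

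*Step 3: one component has small harmonic measure.* Let $\omega_j$ be the harmonic measure of $\partial U_j\cap\{|z|=R\}$ in $U_j$, seen from $z_j$. We claim that
$$\omega_j\le C(r/R)^{k/2}\quad\text{for some }j. \tag{7}$$
This is clear if some $\overline{U_j}$ misses the circle $|z|=R$. Otherwise every $U_j$ meets every circle $|z|=s$ with $4r\le s\le R/2$, in a proper subset of angular measure $\theta_j(s)$. Tsuji's inequality [Ts, Theorem III.67] gives
$$\omega_j\le C\exp\Big(-\pi\int_{4r}^{R/2}\frac{ds}{s\,\theta_j(s)}\Big).$$
Since $\sum_j\theta_j\le2\pi$, we have $\sum_j1/\theta_j\ge k^2/(2\pi)$, and (7) follows. Fix this $j$ and write $U=U_j$.

*Step 4: a preimage with small derivative.* Let $G_U$ be the Green function of $U$. By (6) and the maximum principle,
$$\frac1b\le-\log|g(z_j)|\le\sum_aG_U(z_j,a)+CR^\rho\omega_j,$$
where $a$ runs over the zeros of $g$ in $U$, with multiplicity. By (7) and $k>2\rho$, the last term is at most a fixed negative power of $|w|$, so it is $o(1/b)$. Hence some zero $a\in U$ satisfies
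$$G_U(z_j,a)\ge\frac1{CbR^\rho}\ge|w|^{-1/8-o(1)}.$$

Let $\varphi:\mathbb D\to U$ be conformal with $\varphi(0)=z_j$, and let $\varphi(\zeta)=a$. Then $|\zeta|=e^{-G_U(z_j,a)}$, so $1-|\zeta|\ge|w|^{-1/8-o(1)}$. Cauchy's estimate gives $|(g\circ\varphi)'(\zeta)|\le(1-|\zeta|)^{-1}$. The Koebe distortion theorem gives
$$|\varphi'(\zeta)|\ge\tfrac18(1-|\zeta|)\operatorname{dist}(z_j,\partial U).$$
With (6), these yield $|g'(a)|\le|w|^{1/4+o(1)}$.

So $f(a)=w$, $|a|\le2|w|^{1/8}$ and $|f'(a)|\le|w|^{5/4+o(1)}$. Consequently $|Df(a)|\le|w|^{-1/2+o(1)}$. Take $z_w=a$; it tends to infinity because $f$ is entire. ∎

**Proof of Theorem B.** Let $t\ge h$, and take $m_j$ and $m$ from §4. Fix $S_0$ with $E\cap\mathbb C\subset D(0,S_0)$. By Proposition 4 and (3), for each $\varepsilon>0$ there is $S>S_0$ such that, for all large $j$,
$$m_j(\{|w|>S\})\le\varepsilon\,m_j(\{|z|\ge S_0\}).$$
The choice $\varepsilon=1/2$ gives $m_j(\{|z|\ge S_0\})\le2m_j(\{S_0\le|z|\le S\})$, which is bounded in $j$. Letting $\varepsilon\to0$ now shows that $m$ is finite near $\infty$ and has no mass at $\infty$.

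In case (a) we can therefore normalise $m$ to a classical measure. The converse follows from Lemma 1.

In case (b) we have $f^{-1}(a)\subset\{a\}$, so $a$ is omitted or fixed. If $a$ is an omitted critical point or an indifferent fixed point, $\delta_a$ satisfies (1) by inspection. Two cases remain.

* *$a$ is omitted and $f'(a)\ne0$.* Then $f$ maps a small disc about $a$ univalently onto a relatively compact subset of $\mathbb C\setminus\{a\}$. So $m$ is finite near $a$. Extend it by $m(\{a\})=|Df(a)|^{-t}m(\{f(a)\})$.
* *$a$ is a repelling fixed point.* Take a small disc $D$ about $a$ and a local inverse $g:D\to D$ with $\sup_D|Dg|<1$. The sets $g^n(D\setminus g(D))$ cover $D\setminus\{a\}$, and their measures decrease geometrically. So $m$ is finite near $a$. Put $m(\{a\})=0$.

In both cases normalisation gives a classical measure. Conversely, in these two cases $\delta_a$ violates (1). So every classical measure restricts to a nonzero conformal Radon measure on $X$, and Lemma 1 applies. ∎

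## 6. Proof of Theorem C

We need a form of Runge's theorem with control of the critical values. Results of this kind appear in [BL]; the following version has a short direct proof.

**Lemma 5.** *Let $K$ be a finite union of pairwise disjoint closed discs, and let $\varphi$ be holomorphic near $K$. Put*
$$V(\varphi)=\varphi\big(\partial K\cup\{z\in K:\varphi'(z)=0\}\big).$$
*For all $\varepsilon,R>0$ there is a polynomial $F$ of degree at least two such that:*

1. *$|F-\varphi|<\varepsilon$ and $|F'-\varphi'|<\varepsilon$ on $K$;*
2. *$|F(z)|>R(1+|z|)$ whenever $\operatorname{dist}(z,K)\ge\varepsilon$;*
3. *every critical value of $F$ of modulus at most $R$ lies within $\varepsilon$ of $V(\varphi)$.*

*Proof.* Enlarge the discs by less than $\varepsilon$ to obtain a disjoint union $K'$ of closed discs. We may arrange that $\varphi$ is holomorphic near $K'$ and that $\varphi(K'\setminus K)$ lies within $\varepsilon/2$ of $\varphi(\partial K)$.

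By compactness, choose $\kappa\in(0,\varepsilon/2)$ such that $\varphi(z)$ is within $\varepsilon/2$ of $V(\varphi)$ whenever $z\in K$ and $|\varphi'(z)|<\kappa$. Runge's theorem gives a polynomial $g$ with $|g-\varphi|<\kappa/2$ and $|g'-\varphi'|<\kappa/2$ on $K'$.

Hilbert's lemniscate theorem [Ra, Theorem 5.5.8] gives a polynomial $P$ with $|P|<1$ on $K$ and $|P|>1$ outside the interior of $K'$. After a slight rescaling of $P$, there is $\beta>0$ such that $P'\ne0$ on $\{1-\beta\le|P|\le1+\beta\}$.

Put $F=g+P^N$. For large $N$, statement 2 holds, and statement 1 holds with $\kappa$ in place of $\varepsilon$.

Let $F'(c)=0$ and $|F(c)|\le R$. For large $N$ this forces $c\in K'$. If $c\in K$, then $|\varphi'(c)|<\kappa$ and statement 3 follows.

Now let $c\in K'\setminus K$. Then $|P(c)|^N\le R+\max_{K'}|g|$, so $|P(c)|\le1+\beta$ for large $N$. Either $|P(c)|\le1-\beta$, or
$$|P(c)|^N=\frac{|g'(c)P(c)|}{N|P'(c)|}=O(1/N).$$
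In both cases $|F(c)-\varphi(c)|<\varepsilon/2$ for large $N$, and statement 3 follows. ∎

Call $(p,\rho)$ *admissible* if $p$ is a polynomial of degree at least two, $\rho\ge1$, and:

* $|p(z)|>2|z|+2$ for $|z|\ge\rho$;
* the orbit of every critical value tends to $\infty$ without meeting the circle $|z|=\rho$.

For example, $(z^2+3,5)$ is admissible. Write $|DG|_\sigma=|G'|\,(\sigma\circ G)/\sigma$.

**Lemma 6.** *Let $(p,\rho)$ be admissible, let $M=\max_{|z|\le\rho}|p|$, and let $\varepsilon,\delta>0$. There are an admissible pair $(F,\rho')$ with $\rho'>M+5$ and $|F-p|<\varepsilon$ on $\overline D(0,\rho)$, a number $\eta\in(0,1)$, a set $O$, and finitely many disjoint closed discs $B_i\subset\{\rho<|z|<\rho'\}$, with the following property.*

*Put $\mathcal A=\{\rho+\eta<|z|<M+2\}$ and $M'=\max_{|z|\le\rho'}|F|$. Every entire function $G$ sufficiently close to $F$ on $\overline D(0,\rho')$ satisfies:*

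(i) *$G$ is univalent near each $B_i$, $|DG|_\sigma<\delta$ on each $B_i$, and $O\subset\bigcup_iG(B_i)$;*

(ii) *every point of $\overline D(0,\rho)\setminus O$ has a $G$-iterate in $\mathcal A$;*

(iii) *$G(\mathcal A)\subset\{\rho'+1<|z|<M'+1\}$.*

*Proof.* Put $a=M+5$ and $R=a+5$. Note that $M>2\rho+2$.

Let $Z\subset\overline D(0,\rho)$ be the set of points whose $p$-orbit is bounded or meets the circle $|z|=\rho$. A point $z$ lies outside $Z$ exactly when, for some $k\ge0$,
$$|p^i(z)|<\rho\quad(0\le i<k)\qquad\text{and}\qquad|p^k(z)|>\rho. \tag{8}$$
So $Z$ is compact.

Since all critical points escape, $p$ is hyperbolic and its filled Julia set equals its Julia set. This set has zero area [CG, §V.2]. The rest of $Z$ is a countable union of algebraic curves. Hence $Z$ has zero area.

*Step 1: enlarged copies of $Z$.* Choose $L$ so large that
$$\frac2L\max_{|w|\le\rho+1}\sigma(w)<\delta\min_{|z-a|\le1}\sigma(z).$$
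Take a square grid of mesh $s<1/8$. Let $z_1,\dots,z_N$ be the centres of the squares that meet $Z$, and put $O=\bigcup_iD(z_i,s)\supset Z$.

Since $Z$ is compact and has zero area, $Ns^2\to0$ as $s\to0$. So for small $s$, the disc $D(a,1/2)$ contains $N$ disjoint closed discs $B_i=\overline D(b_i,2Ls)$. Define $\varphi(z)=z_i+(z-b_i)/L$ near $B_i$, and consider the open condition
$$|G-\varphi|<s,\qquad|G'-1/L|<1/L\qquad\text{on }B=\bigcup_iB_i. \tag{9}$$

Condition (9) implies (i). Indeed, $\operatorname{Re}G'>0$ gives univalence, and Rouché's theorem gives $G(B_i)\supset D(z_i,s)$. Also $G(B)\subset D(0,\rho+1)$, so $|DG|_\sigma<\delta$ on $B$ by the choice of $L$.

By Lemma 5 there is a polynomial $q$ satisfying (9), with $|q|>R$ on $|z-a|=1$, and with all critical values in $D(0,\rho+1)\cup\{|w|>R\}$. Adding a small constant to $q$, we may also assume that none of its critical values lies in $Z$.

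*Step 2: the choice of $\eta$.* Let $K=\overline D(0,\rho)\cup\overline D(a,1)$. Let $\psi$ equal $p$ near the first disc and $q$ near the second. By admissibility and Step 1, $V(\psi)$ is the union of two compact sets
$$V_1\subset\overline D(0,M)\setminus Z,\qquad V_2\subset\{|w|>R\}.$$
Choose a compact set $Y\subset\overline D(0,M+1)\setminus Z$ containing both $\overline D(0,\rho)\setminus O$ and a neighbourhood of $V_1$.

For $z\in Y$, the point $p^k(z)$ in (8) has modulus at most $M+1$. The inequalities in (8) are strict and $Y$ is compact. So there is $\eta\in(0,1)$ such that, for entire $G$,
$$|G-p|<\eta\text{ on }\overline D(0,\rho)\ \Longrightarrow\ \text{each }z\in Y\text{ has }G^k(z)\in\mathcal A\text{ for some }k\ge0. \tag{10}$$

*Step 3: gluing.* Apply Lemma 5 to $K$, $\psi$ and $R$, with a tolerance smaller than $\min(\varepsilon,\eta)$. Take the tolerance so small that the resulting polynomial $F$ satisfies (9) and has all its critical values in $Y\cup\{|w|>R\}$.

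On $\overline{\mathcal A}\cup\{|z|\ge a+2\}$ we have $|F(z)|>R(1+|z|)$, so all these points escape under $F$. By (10), every critical value of $F$ escapes. Choose $\rho'\in(a+3,a+4)$ different from the moduli of the countably many points on the critical orbits. Then $(F,\rho')$ is admissible.

Finally, let $G$ be close to $F$ on $\overline D(0,\rho')$. Property (i) follows from (9), and (ii) follows from (10). Property (iii) holds because $\rho'+1<R<|F|\le M'$ on $\overline{\mathcal A}$. ∎

**Proof of Theorem C.** Start with $(p_1,\rho_1)=(z^2+3,5)$. Apply Lemma 6 repeatedly, with $\delta=1/n$ and $\varepsilon=\varepsilon_n$ at stage $n$. This produces $(p_{n+1},\rho_{n+1})$ and sets $\mathcal A_n$, $O_n$, $B_{n,i}$, with $\rho_n\to\infty$.

Choose each $\varepsilon_n$ small enough in terms of the earlier stages. Then $p_n$ converges locally uniformly to an entire function $f$ that satisfies (i)–(iii) at every stage. We may also require that $f$ is close to $p_1$ on $\overline D(0,5)$, so that $f$ is not affine.

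By (iii), $f(\mathcal A_n)\subset\mathcal A_{n+1}$. Hence, as in Baker's example [Ba], all these annuli lie in the Fatou set. By (ii) and (i),
$$J\cap\overline D(0,\rho_n)\subset O_n\subset\bigcup_if(B_{n,i}).$$
In particular, each point of the nonempty set $J\cap\mathbb C$ has infinitely many preimages, so $f$ is transcendental.

Let $t>0$, and let $m$ be a finite measure on $J\cap\mathbb C$ that is $t$-conformal, or $t$-transfer-conformal, with respect to $\sigma$. By complete invariance of $J$ and (i),
$$m(\overline D(0,\rho_n))\le\sum_im\big(f(B_{n,i}\cap J)\big)=\sum_i\int_{B_{n,i}}|Df|_\sigma^t\,dm\le n^{-t}m(\mathbb C).$$
Letting $n\to\infty$ gives $m=0$. ∎

For the spherical metric, Theorem B shows that this function has infinite order and an unbounded singular set. By Theorem A it has $t$-conformal Radon measures for all $t\ge h$, and every one of them is infinite.

## References

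[Ba] I. N. Baker, *An entire function which has wandering domains*, J. Austral. Math. Soc. 22 (1976).

[BKZ1] K. Barański, B. Karpińska, A. Zdunik, *Bowen's formula for meromorphic functions*, Ergodic Theory Dynam. Systems 32 (2012).

[BKZ2] K. Barański, B. Karpińska, A. Zdunik, *Conformal measures for meromorphic maps*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 247–266; arXiv:1608.08797.

[Be] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993).

[BL] C. J. Bishop, K. Lazebnik, *A geometric approach to polynomial and rational approximation*, Int. Math. Res. Not. (2024).

[CG] L. Carleson, T. Gamelin, *Complex Dynamics*, Springer, 1993.

[DU] M. Denker, M. Urbański, *On Sullivan's conformal measures for rational maps of the Riemann sphere*, Nonlinearity 4 (1991).

[KU] J. Kotus, M. Urbański, *Ergodic theory, geometric measure theory, conformal measures and the dynamics of elliptic functions*, arXiv:2007.13235.

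[Le] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., 1980.

[MU1] V. Mayer, M. Urbański, *Thermodynamical formalism and multifractal analysis for meromorphic functions of finite order*, Mem. Amer. Math. Soc. 203 (2010).

[MU2] V. Mayer, M. Urbański, *Thermodynamic formalism and geometric applications for transcendental meromorphic and entire functions*, arXiv:2007.15875.

[MZ] V. Mayer, A. Zdunik, *The failure of Ruelle's property for entire functions*, Adv. Math. 379 (2021).

[P1] F. Przytycki, *Lyapunov characteristic exponents are nonnegative*, Proc. Amer. Math. Soc. 119 (1993).

[P2] F. Przytycki, *Iterations of holomorphic Collet–Eckmann maps: conformal and invariant measures*, Trans. Amer. Math. Soc. 350 (1998).

[PRS] F. Przytycki, J. Rivera-Letelier, S. Smirnov, *Equality of pressures for rational functions*, Ergodic Theory Dynam. Systems 24 (2004).

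[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge Univ. Press, 1995.

[Re] L. Rempe, *Hyperbolic dimension and radial Julia sets of transcendental functions*, Proc. Amer. Math. Soc. 137 (2009), 1411–1420.

[Su] D. Sullivan, *Conformal dynamical systems*, in Lecture Notes in Math. 1007, Springer, 1983.

[Th1] K. Thomsen, *KMS states and conformal measures*, Comm. Math. Phys. 316 (2012); arXiv:1109.2336.

[Th2] K. Thomsen, *Dissipative conformal measures on locally compact spaces*, arXiv:1312.5969.

[Ts] M. Tsuji, *Potential Theory in Modern Function Theory*, Maruzen, 1959.
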